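\documentclass[twocolumn,showpacs]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A diffusive speed limit on long-range ordering in an exciton-polariton condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spatial coherence in polariton condensates has been seen to build up at or above the sound velocity. We prove a speed limit for this process in the classical field model of a uniformly pumped condensate and its exciton reservoirs. Up to terms that measure noise and intensity fluctuations, the fringe visibility at any distance changes at a rate bounded by a constant times the short-range incoherence $1-g^{(1)}(\Delta x)$. For a condensate grown from a random seed without further noise, the time integral of this incoherence diverges. The associated dynamical exponent obeys $z\geq2$, and the value 2 is optimal. The proofs allow vortices, any interaction strength and any pump history with bounded $g^{(2)}$. They use neither detailed balance nor an energy functional.
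\end{abstract}

\maketitle

When a Bose gas condenses, regions that start with independent phases have to agree on a common one. Microcavity polaritons allow this process to be followed optically. Nardin \emph{et al.}~\cite{nardin} found that coherence over $8.5\,\mu$m is established at $(0.7$--$1.3)\cdot10^6$\,m/s, at or above the sound velocity, and attributed this speed to the open nature of the system. Belykh \emph{et al.}~\cite{belykh} then observed an expansion of coherence at nearly constant velocity. Recent experiments have resolved transient oscillations of the coherence~\cite{fabricante}, and have separated the ballistic transit of a phase signal from the slower locking of phases~\cite{aristov}. Can ordering at a fixed velocity continue to large distances?

So far this question has been addressed by simulations, in terms of the growth law $L\sim t^{1/z}$ of the coherence length. Both $z\approx2$ and $z\approx1$ were reported in Ref.~\cite{km}, depending on the parameters, whereas Ref.~\cite{comaron} found $z\approx2$ with logarithmic corrections. For isolated gases, a diffusive limit has been measured in three dimensions~\cite{martirosyan}, while simulations in two dimensions give $z<2$~\cite{groszek}. The standard analytical tools do not decide the polariton case. The scaling theory of Bray and Rutenberg~\cite{bray} and the coarsening bounds of Kohn and Otto~\cite{ko} rely on an energy that decreases in time, and no such functional is known for a pumped condensate with a reservoir. Causality bounds~\cite{lr} allow ballistic ordering.

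In this work we prove that $z\geq2$. In place of an energy we use an explicit phase variable that absorbs all the blueshift fluctuations of the condensate and the reservoirs. Its correlations change only through transport, and the transport term is of second order in the gradients.

We consider the open-dissipative Gross-Pitaevskii equation~\cite{wc}, with an inactive and an active reservoir $n=(n_1,n_2)^T$ as in Ref.~\cite{nardin}. With $\hbar=1$, $\rho=|\psi|^2$ and $e_2=(0,1)^T$, it reads
\begin{align}
\partial_t\psi&=A\psi+\tfrac12(Rn_2-\gamma)\psi\nonumber\\
&\quad-i(V+g\rho+g_1n_1+g_2n_2)\psi,\label{gpe}\\
\partial_tn&=P(t)-Mn-Rn_2\rho\,e_2,\label{res}\\
M&=\begin{pmatrix}\gamma_1+\kappa_1&-\kappa_2\\-\kappa_1&\gamma_2+\kappa_2\end{pmatrix}.\nonumber
\end{align}
The gain constant $R$ and the loss rates $\gamma,\gamma_1,\gamma_2$ are positive, and $\gamma_0$ denotes the smallest loss rate. The exchange rates $\kappa_{1,2}\geq0$ and the real interaction constants $g,g_1,g_2$ are arbitrary. The pump $P=(P_1,P_2)^T$ is any bounded nonnegative function of time, such as a pulse, a ramp or a constant. The disorder $V(\xx)$ is any bounded, statistically homogeneous potential on the plane.

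Dispersion and energy relaxation are described by
\begin{equation}
A\psi(\xx)=\int K(\yy)\,\nabla_\yy\psi(\xx)\,d\yy ,
\end{equation}
where $\nabla_\yy f(\xx)=f(\xx+\yy)-f(\xx)$. The kernel is complex and even, with $\int|K|^2e^{4\mu|\yy|}d\yy<\infty$ for some $\mu>0$. The symbol $a(\kk)=\int K(\yy)(\cos\kk\cdot\yy-1)d\yy$ satisfies $\re a\leq0$. This includes the lower polariton branch over a flat exciton band, which is analytic and saturates as $k^{-2}$. Replacing integrals by sums, we also include the finite-difference Laplacian on a square grid, whose spacing is then the unit of length.

Initially the reservoirs are uniform and nonrandom, and $\psi$ is a nonzero bounded random seed, independent of $V$. Its distribution is invariant under translations and global phase rotations, and regions farther apart than some length $\xi$ are independent. We write $\langle\cdot\rangle$ for the average over shots in a given sample and $\E$ for the average over shots and disorder. We set $\|f\|^2=\E|f|^2$ and $\bar\rho=\E\rho$.

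The results involve three observables. The first is the mean square fringe visibility at separation $\rr$,
\begin{equation}
\VV(\rr,t)=\E\,|\langle\psi^*(\xx)\psi(\xx+\rr)\rangle|^2/\bar\rho^{\,2}.
\end{equation}
Without disorder it equals $|g^{(1)}|^2$, where $g^{(1)}(\rr,t)=\E[\psi^*(\xx)\psi(\xx+\rr)]/\bar\rho$. The second is the incoherence $\delta(t)$, the average of $1-\re g^{(1)}$ over a circle of any fixed radius $\Delta x$. In terms of the normalized momentum distribution $\pi_t$,
\begin{equation}
\delta(t)=\int[1-J_0(k\Delta x)]\,\pi_t(d\kk).\label{delta}
\end{equation}
On a grid, the circle is replaced by a finite set of separations that contains some vector and a neighbour of it along each axis. The third is the intensity fluctuation $\Sigma(t)=(g^{(2)}-1)^{1/2}$, with $g^{(2)}=\E\rho^2/\bar\rho^{\,2}$.

Our one standing assumption on the solution is that $g^{(2)}(t)$ is bounded. We show below that $\rho$ is bounded, so the assumption holds automatically whenever the mean density stays away from zero. To account for the memory of the reservoir, we write
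\[
\hat f(t)=f(t)+\gamma_0\int_0^te^{-\gamma_0(t-t')/2}f(t')\,dt'.
\]
The letters $c$ and $C$ denote positive constants. They may depend on the coefficients of the model, the initial state, $\Delta x$ and the bounds on $P$ and $g^{(2)}$, but never on $\rr$ or on time. We prove three statements.

(i) For every separation $\rr$ and all times $t_1<t_2$,
\begin{multline}
|\VV(\rr,t_2)-\VV(\rr,t_1)|\\
\leq C\Big[\int_{t_1}^{t_2}\hat\delta\,dt+\hat\Sigma(t_1)+\hat\Sigma(t_2)\Big].\label{main1}
\end{multline}
On a periodic grid, one may add independent complex Wiener increments $\sigma\,dB_\xx$, with $\sigma\leq1$, to Eq.~(\ref{gpe}). The bound then holds with $\delta$ replaced by $\delta+\sigma^2/\bar\rho$, uniformly in $\sigma$ and in the system size.

(ii) In the infinite system without added noise, for all large $t$,
\begin{equation}
\int_0^t\delta(t')\,dt'\geq c\ln\ln t-C.\label{main2}
\end{equation}
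Thus the coherence length $\ell=\Delta x/\sqrt\delta$ obeys
\begin{equation}
\liminf_{t\to\infty}\frac{\ell(t)^2}{t\ln t}<\infty,
\end{equation}
and any growth law $\ell=t^{1/z+o(1)}$ has $z\geq2$. No scaling hypothesis is involved.

(iii) In the setting of (ii), let $V=0$ and $g^{(2)}\to1$. Assume dynamical scaling: $|g^{(1)}(\rr,t)|-f(|\rr|/L(t))\to0$ uniformly in $\rr$, where $f$ is continuous and nonconstant, and $L$ increases continuously to infinity. Assume also $\delta=O[(\ln L)^\nu/L^2]$ for some $\nu\geq0$. Then, as $t\to\infty$,
\begin{equation}
L(t)^2=O[\,t(\ln t)^\nu\,].\label{main3}
\end{equation}
A smooth phase pattern corresponds to $\nu=0$, and Porod's law for a gas of vortices~\cite{bray} to $\nu=1$.

The essential feature of Eq.~(\ref{main1}) is that it is linear in $\delta$. A signal of velocity $v$ would rearrange a pattern of size $\ell$ at the rate $v/\ell\propto\sqrt\delta$. No term of that order appears, whatever the sound velocity or the group velocity.

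The exponent in (ii) cannot be improved. Take $P=g=V=0$ and empty reservoirs, so that Eq.~(\ref{gpe}) is linear. Let $\re a=-Dk^2+O(k^4)$ with $\re a\leq-c\min(k^2,1)$, and let the spectral density of the seed be positive at $\kk=0$. Then $\pi_t\propto e^{2t\re a}\pi_0$, and Laplace's method gives
\begin{equation}
g^{(1)}\simeq e^{-r^2/8Dt},\qquad \ell^2\simeq8Dt.\label{lin}
\end{equation}
Here $g^{(2)}$ is bounded, because $\psi$ is a weighted sum of bounded, centred and finitely dependent variables, with variance comparable to the sum of the squared weights. At $V=0$, the same $g^{(1)}$ describes the amplification of a weak seed for any pump and interactions.

We begin the derivation by bounding the densities. Equation~(\ref{res}) preserves $n_{1,2}\geq0$. The total density $T=\rho+n_1+n_2$ satisfies
\[
\partial_tT\leq C-\gamma_0T+j,\qquad j=2\re(\psi^*A\psi).
\]
Conjugating $A$ by the weight $e^{-\epsilon|\xx-\xx_0|}$ changes it by an operator of $L^2$ norm at most $\int|K|(e^{\epsilon|\yy|}-1)d\yy$. Choose $\epsilon\leq\mu$ so that this is below $\gamma_0/4$. Since $\re a\leq0$, the quantity $Y=\int e^{-2\epsilon|\xx-\xx_0|}T\,d\xx$ obeys
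\begin{equation}
\dot Y\leq C-\gamma_0Y/2.\label{Y}
\end{equation}
So $Y\leq C$ for all $\xx_0$ and $t$, which bounds $T$ on a grid. In the continuum it gives $|K*\psi|\leq C$ by the Cauchy-Schwarz inequality. As $A\psi=K*\psi+a(\infty)\psi$, we get $j\leq C\sqrt T$, and again $T\leq C$. Equations (\ref{gpe}) and (\ref{res}), which are locally Lipschitz on bounded fields, therefore have a unique global solution. It is statistically homogeneous.

Next we remove the reservoirs from the local growth rate. Particle balance reads
\[
\partial_t(n+\rho e_2)=P-Mn+(j-\gamma\rho)e_2 .
\]
Define the row vector $s=(-ig_1,\,R/2-ig_2)M^{-1}$ and the fields
\begin{equation}
S=s_1n_1+s_2(n_2+\rho),\qquad w=\psi e^{S}.\label{S}
\end{equation}
The term $-sMn$ in $\partial_tS$ cancels every reservoir term in Eq.~(\ref{gpe}). This leaves the exact equation
\begin{equation}
\partial_tw=[\Lambda(t)-iV-b(1+i\alpha)\rho+s_2j]\,w+e^SA\psi ,\label{w}
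\end{equation}
where $\Lambda=sP-\gamma/2$ and $b(1+i\alpha)=\gamma s_2+ig$, with $\alpha$ real and
\[
b=\gamma R(\gamma_1+\kappa_1)/(2\det M)>0 .
\]

The field $S$ is bounded, $|S|\leq S_m$. Hence $N=\E|w|^2$ is comparable to $\bar\rho$. We normalize by setting
\[
\varphi=\psi/\sqrt N,\quad W=\varphi e^S,\quad X=|W|^2,\quad\rho_*=\E(\rho X).
\]
Then $\E X=1$, and Eq.~(\ref{w}) becomes
\begin{multline}
\partial_tW=[\,b(\rho_*-\rho)-\zeta\,]W\\
+i(\im\Lambda-V-\alpha b\rho)W+H[A\varphi].\label{W}
\end{multline}
Here $H$ is the real-linear map
\[
H[\eta]=e^S\eta+2s_2\sqrt N\,W\re(\psi^*\eta),
\]
and
\[
\zeta=\E[h\re(\varphi^*A\varphi)],\qquad h=e^{2\re S}(1+2\rho\re s_2).
\]
Since $\rho=NXe^{-2\re S}$ and $1\leq\E X^2\leq Cg^{(2)}$, we have $Ne^{-2S_m}\leq\rho_*\leq CN$. With $X_0=\frac12e^{-4S_m}$, it follows that
\begin{equation}
\rho_*X\leq C,\qquad \rho\leq\rho_*\ \text{ wherever }X\leq X_0.\label{dark}
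\end{equation}
By the second inequality, the local growth term $b(\rho_*-\rho)$ is nonnegative in dark regions. This sign will control the vortex cores.

We now estimate the gradients. Put $\omega(d\yy)=(|K(\yy)|+1_{|\yy|\leq1})d\yy$, $q=\nabla_\yy n$ and $|q|=|q_1|+|q_2|$, and define
\[
d_\yy^2=|\nabla_\yy\varphi|^2+(1+X)|q|^2,\qquad
\DD=\int\E\,d_\yy^2\;\omega(d\yy).
\]
Because $\int(1-\cos\kk\cdot\yy)\,\omega(d\yy)\leq C\min(k^2,1)\leq C[1-J_0(k\Delta x)]$, Eq.~(\ref{delta}) gives
\begin{equation}
\int\|\nabla_\yy\varphi\|^2\omega(d\yy)\leq C\delta,\qquad
|\zeta|\leq C\|A\varphi\|\leq C\sqrt\delta.\label{grad}
\end{equation}
On a grid the same bounds follow from the triangle inequality.

The reservoir difference obeys
\[
\partial_tq=-Mq-R[\rho(\xx+\yy)q_2+n_2(\xx)\nabla_\yy\rho]\,e_2 .
\]
The off-diagonal entries of $M$ are nonpositive and its column sums are $\gamma_1$ and $\gamma_2$. Therefore
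\begin{equation}
\partial_t|q|\leq-\gamma_0|q|+C|\nabla_\yy\rho|.\label{q}
\end{equation}
Since $\psi$, $N$ and $NX$ are bounded, we also have
\begin{equation}
(1+\sqrt X)|\nabla_\yy\rho|\leq C|\nabla_\yy\varphi|.\label{drho}
\end{equation}
Let $Q_0$ and $Q_1$ be the integrals of $\E|q|^2$ and $\E(X|q|^2)$ against $\omega$. Both are bounded, and both vanish at $t=0$. Equation~(\ref{W}) gives
\[
\partial_tX=2[b(\rho_*-\rho)-\zeta]X+2h\re(\varphi^*A\varphi).
\]
Combining this with Eqs.~(\ref{dark})--(\ref{drho}), we find
\begin{align*}
\dot Q_0&\leq-2\gamma_0Q_0+C\sqrt{Q_0\delta},\\
\dot Q_1&\leq-2\gamma_0Q_1+C\sqrt{Q_1\delta}+CQ_0.
\end{align*}
In the second line, $CQ_0$ comes from $\rho_*X\leq C$. The terms containing $\zeta$ and $A\varphi$ are at most $C\sqrt{Q_1\delta}$, because $Q_1$ and $q$ are bounded. Young's and Gronwall's inequalities now yield
\begin{equation}
\DD(t)\leq C\hat\delta(t).\label{D}
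\end{equation}

The gain of one order in the gradients comes from summation by parts. Let $F(\xx)$ be a field of real-linear maps, jointly homogeneous with $\varphi$. Shifting $\xx$ and using $K(-\yy)=K(\yy)$, we obtain
\[
\E\,F[A\varphi]=-\frac12\int\E\,(\nabla_\yy F)[K(\yy)\nabla_\yy\varphi]\,d\yy .
\]
Consequently
\begin{equation}
\int\|\nabla_\yy F\|^2\omega(d\yy)\leq C\DD\ \Rightarrow\ |\E\,F[A\varphi]|\leq C\DD.\label{parts}
\end{equation}
Equation~(\ref{drho}) shows that $(1+\sqrt X)(|\nabla_\yy S|+|\nabla_\yy h|)\leq Cd_\yy$. By the product rule, $|\nabla_\yy W|$ and $|\nabla_\yy(h\varphi)|$ are at most $Cd_\yy$. In particular, Eq.~(\ref{parts}) improves the bound on $\zeta$ to $|\zeta|\leq C\DD$.

We can now introduce the phase
\[
\Theta=\arg W-(\alpha/2)\ln X .
\]
It is the asymptotic phase of Winfree and Kuramoto~\cite{winfree}, which in this model has a closed form for every pump history. Apart from transport, Eq.~(\ref{W}) gives $\partial_t\Theta=\Omega-V$, where $\Omega=\im\Lambda-\alpha b\rho_*+\alpha\zeta$ depends only on time.

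The phase is singular at vortices, so we cut it off. Take a smooth nondecreasing function $\chi$, equal to 0 below $X_0/2$ and to 1 above $X_0$, and set
\[
u=U(W)=\chi(X)e^{i\Theta},\qquad p(t)=\E\chi(X)\in[0,1].
\]
These variables satisfy
\begin{align}
\partial_tu&=i(\Omega-V)u+e^{i\Theta}(\beta-2\zeta X\chi')+F_1[A\varphi],\label{u}\\
\partial_t\chi&=\beta-2\zeta X\chi'+F_0[A\varphi],\label{chi}
\end{align}
where $\beta=2b(\rho_*-\rho)X\chi'(X)$. The maps $F_1$ and $F_0$ are the differentials of $U(W)$ and $\chi(|W|^2)$, composed with $H$.

The first and second derivatives of these two functions are bounded by $C/(1+|W|)$ and $C/(1+|W|)^2$. So $F_0$ and $F_1$ are bounded Lipschitz functions of $W$, $S$ and $\psi$, and
\[
|\nabla_\yy u|+|\nabla_\yy F_0|+|\nabla_\yy F_1|\leq Cd_\yy .
\]
The core term $\beta$ is not small in the gradients, but it is nonnegative by Eq.~(\ref{dark}). Averaging Eq.~(\ref{chi}) and using Eq.~(\ref{parts}) therefore bounds its modulus:
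\begin{equation}
\E|\beta|=\E\beta\leq\dot p+C\DD.\label{beta}
\end{equation}

To eliminate the disorder we use two independent shots $u$ and $u'$ in the same sample, as for spin glasses~\cite{ea}. Define
\begin{align*}
\CC(\rr,t)&=\E\,|\langle u^*(\xx)u(\xx+\rr)\rangle|^2\\
&=\E\,[u^*(\xx)u(\xx+\rr)u'(\xx)u'^*(\xx+\rr)].
\end{align*}
Differentiate with Eq.~(\ref{u}). The terms containing $\Omega$ and $V$ cancel. As $|u|\leq1$, the core terms contribute at most $4\E|\beta|+C|\zeta|$. Each of the four transport terms has the form $\E\,F[A\varphi]$, where $F$ is $F_1$ or its conjugate, multiplied by the other three factors. Every factor is bounded, and its differences have mean square at most $C\E d_\yy^2$, whatever $\rr$ is. So Eq.~(\ref{parts}) applies, and Eq.~(\ref{beta}) gives the central inequality
\begin{equation}
\sup_\rr|\partial_t\CC(\rr,t)|\leq4\dot p+C\DD .\label{key}
\end{equation}

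To obtain (i) it remains to compare $u$ with $\phi=\psi/\sqrt{\bar\rho}$. Let $\bar n$ solve Eq.~(\ref{res}) with $\rho$ replaced by $\bar\rho$, and let $\bar S$ be the value of $S$ at $(\bar\rho,\bar n)$. The argument leading to Eq.~(\ref{q}) gives $\|n-\bar n\|\leq C\hat\Sigma$, and hence $\|S-\bar S\|\leq C\hat\Sigma$. Since $\||\phi|-1\|\leq\Sigma$ and $S$ is bounded, we get $\|\phi e^{S-\bar S}-\phi\|\leq C\hat\Sigma$.

Now $We^{-i\im\bar S}$ is $\phi e^{S-\bar S}$ divided by its norm, so it too lies within $C\hat\Sigma$ of $\phi$. The function $U$ is Lipschitz, and $U(W)=W$ on the unit circle. It follows that
\[
\big\|ue^{-i\im\bar S}-e^{i\arg\phi}\big\|\leq C\hat\Sigma,\qquad1-p\leq C\hat\Sigma .
\]
The product $|\phi(\xx)\phi(\xx+\rr)|$ lies between the two intensities, so its distance from 1 is at most $2\Sigma$ in norm. Thus $\phi^*(\xx)\phi(\xx+\rr)$ and $u^*(\xx)u(\xx+\rr)$ differ by at most $C\hat\Sigma$ in norm, and so do their shot averages. This gives $|\VV-\CC|\leq C\hat\Sigma$. Integrating Eq.~(\ref{key}) and using Eq.~(\ref{D}) proves Eq.~(\ref{main1}).

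With noise on a periodic grid, $n$ and $N$ remain bounded but $\rho$ does not. Equation~(\ref{Y}) then holds for the drift of $Y$, whose quadratic variation grows at a rate at most $C\sigma^2Y$. It\^o's formula first gives $\E Y^2\leq C$. For $Z=(Y-Y_0)_+^3$, with a large constant $Y_0$, it then gives $d\E Z/dt\leq-c\E Z+C\sigma^2$. As $\rho(\xx_0)\leq Y$, setting $\rho_m=Y_0+1$ yields
\begin{equation}
\E[(1+\rho)^3\,1_{\rho>\rho_m}]\leq C\sigma^2.\label{tail}
\end{equation}
In the definition of $S$, replace $\rho$ by a smooth function $\tau(\rho)$ that equals $\rho$ below $\rho_m$ and is constant above $2\rho_m$. Then $S$ is bounded, and $s_2$ becomes $s_2\tau'$ in $H$ and $h$. Equation~(\ref{drho}) holds with $\rho$ replaced by any Lipschitz function of $\psi$ that is constant outside a disc. So the difference bounds on $S$, $h$, $W$, $u$ and $F_{0,1}$ are unchanged.

Three kinds of additional terms appear. The drift of $S$ changes by at most $C\rho\,1_{\rho>\rho_m}$. In $\dot Q_0$ and $\dot Q_1$, the terms containing $\nabla_\yy\rho$ or $\rho_*X$ need a separate bound when one of the two densities exceeds $\rho_m$; they are then at most $C[1+\rho(\xx)+\rho(\xx+\yy)]^2/N$. By Eq.~(\ref{tail}), both kinds contribute $O(\sigma^2/N)$ to the averaged equations. The It\^o corrections are also $O(\sigma^2/N)$, since the second $\psi$-derivatives of $X$, of $\chi$ and of the product defining $\CC$ are $O(1/N)$. Hence Eqs.~(\ref{D}) and (\ref{key}) hold with $\delta+\sigma^2/\bar\rho$ in place of $\delta$ and $\DD+\sigma^2/\bar\rho$ in place of $\DD$. The comparison of $\VV$ with $\CC$ is unchanged, which completes the proof of (i).

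For (ii) we compare two bounds on $\CC$. The first is the usual light cone argument~\cite{lr}. Let $\tilde\psi,\tilde n$ be the solution whose seed is set to zero outside the disc of radius $r/3$ around $\xx$. Both solutions are bounded, so $\Delta=|\psi-\tilde\psi|+|n-\tilde n|$ satisfies $\partial_t\Delta\leq C\Delta+|K|*\Delta$. Gronwall's inequality for $\sup_{\xx'}e^{-\mu|\xx'-\xx|}\Delta(\xx')$ gives $\Delta(\xx,t)\leq Ce^{Ct-\mu r/3}$.

Since $d\bar\rho/dt\geq-C\bar\rho$, we have $N\geq ce^{-Ct}$. A bound of the same form therefore holds for $|u-\tilde u|(\xx)$, where $\tilde u$ is formed with the original $N$. Make the same replacement around $\xx+\rr$. For $r>3\xi$ the two approximants are independent at fixed $V$, and each has zero mean by phase symmetry. Thus
\begin{equation}
\CC(\rr,t)\leq Ce^{Ct-\mu r/3}.\label{cone}
\end{equation}

The second bound is from below. As $\chi=1$ for $X\geq1/2$, the Jensen and Paley-Zygmund inequalities give
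\[
\CC(0,t)\geq(\E\chi^2)^2\geq(4\E X^2)^{-2}\geq3c_0
\]
for a constant $c_0>0$. The function $\yy\mapsto\|\nabla_\yy u\|$ is subadditive, and its square has integral at most $C\DD$ over the unit disc. For $|\yy|\leq1$, averaging over decompositions of $\yy$ into two vectors of that disc gives $\|\nabla_\yy u\|\leq C\sqrt\DD$. Adding such steps, we find
\begin{equation}
\CC(\rr,t)\geq3c_0-C(1+r)\sqrt{\DD(t)}.\label{low}
\end{equation}

Take the times $t_j=2^{2^j}$. By Eq.~(\ref{cone}), there are separations $\rr_j$ with $r_j\leq Ct_j$ and $\CC(\rr_j,t_j)\leq c_0$. If $\CC(\rr_j,t)$ reaches $2c_0$ during $[t_j,t_{j+1}]$, the integral of $\sup_\rr|\partial_t\CC|$ over this interval is at least $c_0$. If it does not, Eq.~(\ref{low}) forces $\DD\geq c/t_j^2$ throughout an interval of length $t_j^2-t_j$. In either case the interval contributes a fixed positive amount to
\[
\int_0^t\big(\sup_\rr|\partial_t\CC|+\DD\big)dt'\leq4+C\int_0^t\delta\,dt'.
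\]
This inequality follows from Eqs.~(\ref{D}) and (\ref{key}), together with $\int_0^t\hat\delta\leq3\int_0^t\delta$. The number of intervals before time $t$ is $\log_2\log_2t+O(1)$, which proves (ii).

For (iii), choose $x>0$ and $\lambda>1$ with $f(x)\neq f(\lambda x)$, and now define $t_j$ by $L(t_j)=\lambda^j$. At the separation $r=x\lambda^{j+1}$, the visibility $\VV$ passes from $f(\lambda x)^2+o(1)$ at $t_j$ to $f(x)^2+o(1)$ at $t_{j+1}$. Both $\hat\Sigma$ and $\hat\delta$ tend to zero, and
\[
\int_{t_j}^{t_{j+1}}\hat\delta\,dt\leq3\int_{t_j}^{t_{j+1}}\delta\,dt+\frac{2}{\gamma_0}\hat\delta(t_j).
\]
For large $j$, Eq.~(\ref{main1}) therefore bounds $t_{j+1}\,j^\nu\lambda^{-2j}$ from below by a positive constant. On $[t_{j+1},t_{j+2}]$ we have $\lambda^{j+1}\leq L\leq\lambda^{j+2}$, so $L^2/(\ln L)^\nu=O(t)$. This implies $\ln L=O(\ln t)$, and Eq.~(\ref{main3}) follows.

These bounds are compatible with the measured supersonic build-up, because diffusion is fast over short distances. In Eq.~(\ref{lin}), $g^{(1)}(\Delta x)$ reaches $1/e$ with an apparent velocity $8D/\Delta x$. The mass and scattering rates quoted in Ref.~\cite{nardin} give $D\approx0.8\,\mu$m$^2$/ps at the threshold reservoir density. For $\Delta x=8.5\,\mu$m this corresponds to 11\,ps, or $0.8\cdot10^6$\,m/s. The estimate is only indicative, but it has the observed order of magnitude and does not involve the sound velocity.

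The theory has definite limits. The pump is spatially uniform, so the outflow from a small spot is not covered. The energy dependence of the scattering is taken to be independent of the reservoir density, unlike in Ref.~\cite{nardin}. The constants have not been optimized, and the bounds do not assert that ordering goes to completion. Statements (ii) and (iii) concern the evolution of a random seed. Under sustained noise $\delta$ is not expected to vanish, and Kardar-Parisi-Zhang fluctuations~\cite{altman} should govern the largest scales; only statement (i) applies there.

In conclusion, we have proved a speed limit for the formation of coherence in a nonlinear polariton field coupled to dynamical reservoirs. Order at long distances can grow only at a rate set by the incoherence that remains at short distances. A condensate grown from a random seed cannot approach full coherence with a power of time faster than $1/t$, and its coherence length has a dynamical exponent $z\geq2$. Within this model, self-similar ordering at a constant velocity can only be a transient, as long as Porod's law holds.

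\end{document}
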